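\documentclass[11pt, oneside]{amsart}
\usepackage[text={6.5in,9in},centering,letterpaper]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Zh}{\Z[\tfrac12]}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Classifying the kernels of slice disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meier and Miller used the kernel of the inclusion-induced map on knot groups to distinguish infinite families of slice disks modulo local knotting. They conjectured that the knots $\#^k\mathbf{9_{46}}$ admit no such family. We determine the kernels of all topological slice disks for these knots, up to the rational lower central series of the commutator subgroup. Exactly $2^k$ occur, namely those of the evident ribbon disks. No hypothesis is placed on the disk or on its group. For a homotopy-ribbon disk, the group itself is standard up to a perfect normal subgroup.

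We also classify the Alexander kernels of all slice disks for every connected sum of copies of $\mathbf{9_{46}}$, the stevedore knot, and their mirrors. There are infinitely many precisely when two summands are mirror images, and twist-spinning then accounts for all of the infinite families.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

A slice disk $D$ for a knot $K$ determines a homomorphism
$$\iota_D\colon\pi_1(S^3\setminus K)\to\pi_1(B^4\setminus D).$$
Miller and Powell observed that $\ker(\iota_D)$ is unchanged when $D$ is summed with a 2--knot, and used its shadow in the Alexander module to distinguish $2^k$ ribbon disks for $\#^k\mathbf{9_{46}}$~\cite{MP}. Meier and Miller showed that a single knot can realize infinitely many kernels; for instance, the twist-spun disks for $J\#\overline J$ have distinct kernels whenever $J$ is nontrivial~\cite{MM}. In the other direction, they conjectured that the stevedore knot $\mathbf{6_1}$ and the knots $\#^k\mathbf{9_{46}}$ bound only finitely many slice disks modulo local knotting. Both lines of thought lead to the same problem.

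\begin{question}
\label{quest:main}
Given a slice knot, which kernels are realized by its slice disks?
\end{question}

The known classification theorems start from an assumption on the disk. For homotopy-ribbon disks bounded by fibered knots, the work of Casson and Gordon~\cite{CG} turns the problem into one about compressing the monodromy; see Meier and Zupan~\cite{MZ1,MZ2} and Agol and Ren~\cite{AR}. Conway and Powell~\cite{CP}, building on Friedl and Teichner~\cite{FT}, classified topological homotopy-ribbon disks whose group is $\Z$ or the Baumslag--Solitar group $BS(1,2)$. Neither approach applies to $\#^k\mathbf{9_{46}}$ when $k\geq2$, since this knot is not fibered and its disk groups are not of that kind.

Nor does the Blanchfield form provide finiteness. The \emph{Alexander kernel} $P(D)$, by which we mean the kernel of the map induced on rational Alexander modules, is a metabolizer for this form. The metabolizers for $\#^k\mathbf{9_{46}}$ are parametrized by the subspaces of $\Q^k$, so there are infinitely many candidates as soon as $k\geq2$.

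In this paper, we study Question~\ref{quest:main} for arbitrary locally flat slice disks. Let $K_r$ denote the pretzel knot $P(3,-3,r)$, with $r$ odd. Then $K_{-r}$ is the mirror of $K_r$. Up to mirroring, $K_1=\mathbf{6_1}$ and $K_3=\mathbf{9_{46}}$. We consider the knots
\begin{equation}
\label{eqn:K}
K=K_{r_1}\#\cdots\#K_{r_k},\qquad r_i\in\{\pm1,\pm3\}.
\end{equation}
Each summand bounds two ribbon disks with group $BS(1,2)$, which we call its \emph{band disks}. Each pair of mirror summands bounds the twist-spun disks, together with their images under a half-turn of one summand. A boundary sum of such disks is called \emph{standard}; see Definition~\ref{def:standard}. Our first result says that these account for everything at the level of the Alexander module.

\begin{theorem}
\label{thm:alexander}
Let $K$ be as in~\eqref{eqn:K}. Every slice disk for $K$ has the same Alexander kernel as a standard disk.
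\end{theorem}

\begin{corollary}
\label{coro:dichotomy}
The slice disks for $K$ realize infinitely many Alexander kernels if $r_i+r_j=0$ for some $i$ and $j$. Otherwise, they realize exactly $2^k$.
\end{corollary}

Our second result goes well beyond the Alexander module. The \emph{nilpotent kernel} $N(D)$ consists of the elements of the knot group that die in every quotient of $\pi_1(B^4\setminus D)$ whose commutator subgroup is torsion-free and nilpotent. It contains $\ker(\iota_D)$, and it is invariant under local knotting. For $\eps\in\{\pm\}^k$, let $\Delta_\eps$ denote the corresponding boundary sum of band disks.

\begin{theorem}
\label{thm:nilpotent}
Let $K$ be as in~\eqref{eqn:K}, and suppose that no nonempty subfamily of the $r_i$ sums to zero. For every slice disk $D$ for $K$, there is a unique $\eps\in\{\pm\}^k$ such that
$$N(D)=\ker(\iota_{\Delta_\eps}).$$
In particular, $\ker(\iota_D)\subseteq\ker(\iota_{\Delta_\eps})$, and the slice disks for $\#^k\mathbf{9_{46}}$ or $\#^k\mathbf{6_1}$ realize exactly $2^k$ nilpotent kernels.
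\end{theorem}

For homotopy-ribbon disks, this determines the group of the disk up to a subgroup that no solvable quotient can see.

\begin{corollary}
\label{coro:ribbon}
In the setting of Theorem~\ref{thm:nilpotent}, suppose that $D$ is homotopy-ribbon. Then there is a map from the exterior of $D$ to the exterior of $\Delta_\eps$ that is the identity on the boundary and induces a surjection of fundamental groups with perfect kernel. This map is a homology equivalence over the group ring of $\pi_1(B^4\setminus\Delta_\eps)$. If the group of $D$ is residually solvable, then $\ker(\iota_D)=\ker(\iota_{\Delta_\eps})$ and the map is a homotopy equivalence.
\end{corollary}

These results establish the finiteness predicted by Meier and Miller at the level of Alexander and nilpotent kernels. They do not classify disks up to isotopy, and they do not prove the conjecture as it was stated.

The main tool is the vanishing of von Neumann $\rho$--invariants on slice disk exteriors, due to Cochran, Orr, and Teichner~\cite{COT} and extended to groups with torsion by Cha and Orr~\cite{CO,Cha}. Using the first-order signatures of Cochran, Harvey, and Leidy~\cite{CHL} to rule out a metabolizer is a familiar strategy; see also Davis~\cite{Dav}. For a classification we need their exact values. We obtain these in Section~\ref{sec:pretzels} by comparison with torus bundles, in the spirit of Meyer~\cite{Mey} and Atiyah~\cite{Ati}.

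In Section~\ref{sec:alexander}, we test a single disk against many quotients of its Alexander module. The rational quotients force the summands to interact only in mirror pairs, and quotients with $p$--torsion force each pair to be twist-spun. Theorem~\ref{thm:nilpotent}, proved in Section~\ref{sec:nilpotent}, rests on the observation that a central extension of a rank-one abelian group is abelian. Because of this, the same first-order signatures govern every stage of the lower central series. A duality argument then shows that the disk imposes no further relations.

\subsection{Directions for future work}

The perfect subgroup in Corollary~\ref{coro:ribbon} is invisible to our methods.

\begin{question}
Does every homotopy-ribbon disk for $\#^k\mathbf{9_{46}}$ have the same kernel as one of the $\Delta_\eps$?
\end{question}

When $K$ has a pair of mirror summands, a summand can have nonabelian image in the nilpotent quotients, and the induction of Section~\ref{sec:nilpotent} breaks down. Here one must also allow roll-spun disks~\cite{Lit,JZ}, which the Alexander module does not detect.

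\begin{question}
Is the nilpotent kernel of every slice disk for $\mathbf{9_{46}}\#\overline{\mathbf{9_{46}}}$ that of a deform-spun disk or of a sum of band disks?
\end{question}

\section{Definitions}
\label{sec:definitions}

This section fixes conventions and collects the facts about $\rho$--invariants that we use.

\subsection{Notation}

Slice disks are locally flat. The standard disks are smooth, so our theorems hold in both categories. We write $\overline J$ for the mirror reverse of a knot $J$, and $Y_J$ for the result of 0--surgery on $J$. If $D$ is a slice disk for $J$, then its exterior $W_D$ has boundary $Y_J$. The groups of $J$ and $D$ are denoted $\pi(J)$ and $\pi(D)$. The disk is \emph{homotopy-ribbon} if $\iota_D\colon\pi(J)\to\pi(D)$ is onto.

The commutator subgroup of a group $G$ is $G'$. The Alexander modules $\Aa(J)=\pi(J)'/\pi(J)''$ and $\Aa(D)=\pi(D)'/\pi(D)''$ are modules over $\Z[t^{\pm1}]$, where $t$ acts as conjugation by a meridian. Recall that $\Aa(J)$ is $\Z$--torsion-free.

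The \emph{rational lower central series} of a group $H$ starts with $\gamma_1H=H$. The subgroup $\gamma_{n+1}H$ consists of the elements of $\gamma_nH$ that have finite order in $\gamma_nH/[H,\gamma_nH]$. The group $H/\gamma_{n+1}H$ is torsion-free and nilpotent, and $\gamma_nH/\gamma_{n+1}H$ is central in it. Homomorphisms preserve this series, and a homomorphism to a torsion-free nilpotent group kills some term of it.

\subsection{Kernels}

\begin{definition}
The \emph{Alexander kernel} and the \emph{nilpotent kernel} of a slice disk $D$ for $J$ are
$$P(D)=\ker\left(\Aa(J)\otimes\Q\to\Aa(D)\otimes\Q\right)\qquad\text{and}\qquad N(D)=\iota_D^{-1}\Big(\bigcap_n\gamma_n\big(\pi(D)'\big)\Big).$$
\end{definition}

Both are invariant under isotopy rel.\ boundary. They are also invariant under local knotting. Indeed, if $S$ is a 2--knot, then $\pi(D\#S)$ is an amalgam of $\pi(D)$ and the group of $S$ along a meridian. It therefore contains $\pi(D)$ as a retract, compatibly with the maps from $\pi(J)$.

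We will use the standard fact that $P(D)=P(D)^\perp$ with respect to the rational Blanchfield form~\cite[Theorem~4.4]{COT}. In particular, $P(D)$ has half the dimension of $\Aa(J)\otimes\Q$.

\subsection{Von Neumann $\rho$--invariants}
\label{subsec:rho}

Let $Y$ be a closed, oriented 3--manifold, and let $\phi\colon\pi_1(Y)\to\Gamma$ be a homomorphism to a countable group. The Cheeger--Gromov invariant $\rho(Y,\phi)\in\mathbb R$ has the following properties~\cite{ChG,COT}.
\begin{enumerate}
\item[($\rho1$)] It depends only on $Y$ and $\ker\phi$, and it changes sign with the orientation of $Y$.
\item[($\rho2$)] If $X$ is a compact, oriented 4--manifold with a homomorphism $\pi_1(X)\to\Gamma$, then the sum of the $\rho$--invariants of its boundary components is $\sign^{(2)}_\Gamma(X)-\sign(X)$.
\item[($\rho3$)] Suppose that $\widehat Y\to Y$ is a cover of finite degree $d$ and that $\pi_1(\widehat Y)$ contains both $\ker\phi$ and $\ker\phi'$. Then $\rho(\widehat Y,\phi)-\rho(\widehat Y,\phi')=d\,\big(\rho(Y,\phi)-\rho(Y,\phi')\big)$.
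\end{enumerate}
The last property holds because $\rho(Y,\phi)$ is the difference between the ordinary $\eta$--invariant of $Y$ and the $L^2$ $\eta$--invariant of the cover associated with $\ker\phi$. The first term cancels on each side of the formula. The second is the integral over $Y$ of a density defined on that cover.

The next theorem is~\cite[Theorem~4.2]{COT} when there is no torsion. In general it is~\cite[Theorem~1.2]{Cha}, combined with~\cite[Lemma~6.8]{CO}.

\begin{theorem}
\label{thm:vanishing}
Let $p$ be a prime. Suppose that $\Gamma$ has a finite subnormal series whose quotients are abelian groups with only $p$--primary torsion. If $\phi\colon\pi_1(Y_J)\to\Gamma$ extends over the exterior of a slice disk for $J$, then $\rho(Y_J,\phi)=0$.
\end{theorem}

For a submodule $S\subseteq\Aa(J)$, let $\rho(J,S)$ denote the invariant associated with the quotient map $\pi_1(Y_J)\to(\Aa(J)/S)\rtimes\Z$. When $\Aa(J)/S$ is $\Z$--torsion-free, these are the first-order signatures of~\cite{CHL}; there $\rho(J,0)$ is written $\rho^1(J)$. If $J$ is slice, then $\rho(J,\Aa(J))=0$ by Theorem~\ref{thm:vanishing}.

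The following two lemmas are well known; compare~\cite[Section~2]{CHL}.

\begin{lemma}
\label{lem:gluing}
Let $C$ be a solid torus or a thickened torus embedded in closed 3--manifolds $Y_1$ and $Y_2$. Form $X$ from $Y_1\times I$ and $Y_2\times I$ by identifying the two copies of $C\times\{1\}$. If the image of $\pi_1(C)$ under $\pi_1(X)\to\Gamma$ contains an element of infinite order, then $\sign^{(2)}_\Gamma(X)=0$.
\end{lemma}

\begin{proof}
The $L^2$--Betti numbers of $C$ with these coefficients vanish. By the Mayer--Vietoris sequence, the second $L^2$--homology of $X$ is carried by $Y_1\times\{0\}$ and $Y_2\times\{0\}$, up to a module of dimension zero. The intersection form vanishes on classes from the boundary.
\end{proof}

\begin{lemma}
\label{lem:additive}
Let $J=J_1\#\cdots\#J_k$. Let $\phi\colon\pi_1(Y_J)\to\Gamma$ be a homomorphism through which the abelianization $\pi_1(Y_J)\to\Z$ factors. Suppose that each $\phi(\pi(J_i)')$ is abelian, and let $S_i$ be the kernel of the induced map $\Aa(J_i)\to\Gamma$. Then
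$$\rho(Y_J,\phi)=\sum_i\rho(J_i,S_i).$$
\end{lemma}

\begin{proof}
The longitude of $J_i$ lies in $\pi(J_i)''$, so $\phi$ induces a homomorphism on $\pi_1(Y_{J_i})$. By ($\rho1$), its $\rho$--invariant is $\rho(J_i,S_i)$.

Let $J^*=J_2\#\cdots\#J_k$. Gluing $Y_{J_1}\times I$ to $Y_{J^*}\times I$ along the surgery solid tori gives a cobordism from $Y_{J_1}\sqcup Y_{J^*}$ to $Y_J$ over which $\phi$ extends. Its $L^2$--signature vanishes by Lemma~\ref{lem:gluing}. The meridian is nonzero in rational homology, so the rational second homology of the cobordism comes from its boundary. Hence its ordinary signature vanishes too. Now apply ($\rho2$) and induct on $k$.
\end{proof}

\section{The pretzel knots}
\label{sec:pretzels}

Here we describe the knots $K_r$, their standard disks, and their metabelian $\rho$--invariants. Until Subsection~\ref{subsec:disks}, $r=2m+1$ is an arbitrary odd integer.

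\subsection{A presentation for the knot group}
\label{subsec:group}

Let $F$ be the usual genus-one Seifert surface for $K_r$. It consists of two disks joined by three bands, which have $3$, $-3$, and $r$ half-twists. It retracts to a theta-graph whose edges $e_1,e_2,e_3$ run down the bands. The complement of $F$ retracts to a second theta-graph, with one vertex in front of the page and one behind it. Label its edges $f_1,f_2,f_3$, oriented from front to back, so that the $i$th band lies between $f_i$ and $f_{i+1}$. If this band has $2n+1$ half-twists, then the two push-offs of $e_i$ are
$$e_i^+=(f_if_{i+1}^{-1})^nf_i\qquad\text{and}\qquad e_i^-=(f_{i+1}^{-1}f_i)^nf_{i+1}^{-1}.$$

Collapse $f_2$, and set $x=f_1$ and $u=f_3f_1^{-1}$. Thus $u$ is a circle around the third band. We find
$$e_1^+=x^2,\quad e_1^-=x,\qquad e_2^+=(ux)^2,\quad e_2^-=ux,\qquad e_3^+=u^{m+1}x,\quad e_3^-=x^{-1}u^m.$$
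The group $\pi_1(F)$ is free on $a=e_2e_1^{-1}$ and $b=e_1e_3^{-1}$, and $\partial F$ is $\ell=bab^{-1}a^{-1}$. In terms of the free basis $u$ and $z=xu^{-(m+1)}$ for $\pi_1(S^3\setminus F)$, we have
$$a^+=uzuz^{-1},\qquad a^-=u,\qquad b^+=z,\qquad b^-=zuzu^{m+1}.$$
Hence
\begin{equation}
\label{eqn:group}
\pi(K_r)=\left\langle t,u,z\ \middle|\ t\,(uzuz^{-1})\,t^{-1}=u,\quad tzt^{-1}=zuzu^{m+1}\right\rangle,
\end{equation}
with meridian $t$ and longitude $\ell$. We orient $K_r$ using $t$. It follows that
\begin{equation}
\label{eqn:module}
\Aa(K_r)=\Zh u\oplus\Zh z,\qquad t\cdot u=\tfrac12u,\qquad t\cdot z=2z+(m+2)u.
\end{equation}
Let $P_r^-=\Zh u$ and $P_r^+$ be the submodules on which $t$ acts by $\frac12$ and $2$, respectively. The only submodules with $\Z$--torsion-free quotient are $0$, $P_r^-$, $P_r^+$, and $\Aa(K_r)$.

Let $\alpha\subset F$ be the simple closed curve representing $a$. It runs over the first two bands, whose twists cancel, so $F$ gives it the 0--framing. We record three consequences of this description.

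\begin{enumerate}
\item[(K1)] \emph{Cutting the exterior of $K_r$ along $F$ and regluing by a Dehn twist along $\alpha$ produces the exterior of $K_{r\pm2}$. The sign depends only on the direction of the twist.} The twist fixes $a$ and $\ell$ and replaces $b$ by $ba^{\pm1}$, which changes $m$ to $m\pm1$ in~\eqref{eqn:group}. By Waldhausen's theorem~\cite{Wal}, the resulting isomorphism of groups is induced by a homeomorphism. It preserves the meridian and longitude, and hence the orientation.
\item[(K2)] \emph{There is an orientation-reversing diffeomorphism $Y_{K_r}\to Y_{K_{-r}}$ carrying $P_r^-$ to $P_{-r}^-$.} Reflect the diagram from left to right and cyclically permute the bands. This takes the third band to the third band, so it takes $u$ to a conjugate of $u^{\pm1}$.
\item[(K3)] \emph{The knot $K_r$ bounds a ribbon disk $\Delta^-$ for which $\iota_{\Delta^-}$ is the quotient map to $(\Aa(K_r)/P_r^-)\rtimes\Z\cong BS(1,2)$.} Cutting the third band turns $K_r$ into a two-component unlink. The group of the resulting disk is obtained from~\eqref{eqn:group} by killing $u$, so it is $\langle t,z\mid tzt^{-1}=z^2\rangle$.
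\end{enumerate}

\subsection{The signatures}

The following proposition is the only computation of $\rho$--invariants in the paper.

\begin{proposition}
\label{prop:rho}
There is a sign $\sigma\in\{\pm1\}$ such that, for all odd $r$ and all odd $q\geq1$,
$$\rho(K_r,0)=\frac{\sigma r}{6}\qquad\text{and}\qquad\rho(K_r,qP_r^-)=\frac{\sigma r}{6}\left(1-\frac1{q^2}\right).$$
\end{proposition}

\begin{proof}
We treat the two formulas together by allowing $q=\infty$, in which case $qP_r^-$ and $q^{-2}$ are understood to be zero.

Let $\Phi$ be the fishtail neighborhood~\cite[Chapter~8]{GS}. It is obtained from $T^2\times D^2$ by attaching a 2--handle along an essential simple closed curve $\alpha$ in a fiber, with framing $-1$ relative to the fiber. It has signature zero. Its boundary $Z$ is the torus bundle whose monodromy is a Dehn twist along $\alpha$. Let $a$ and $b$ generate the fiber group, with $a=[\alpha]$, and let $s$ be the stable letter. Let $\zeta_q$ be the $\rho$--invariant of $Z$ for the quotient of $\pi_1(Z)$ by the central subgroup $\langle a^q\rangle$. Let $\zeta_\infty$ be the invariant for $\pi_1(Z)$ itself.

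The rational elliptic surface has signature $-8$ and a fibration with twelve fishtail fibers. Removing their neighborhoods leaves a torus bundle $X_0$ over a planar surface, of signature $-8$. Its boundary consists of twelve $\pi_1$--injective copies of $-Z$. Since $X_0$ is homotopy equivalent to a torus bundle over a graph, its $L^2$--Betti numbers vanish. By ($\rho2$), we have $-12\zeta_\infty=8$, so $\zeta_\infty=-\frac23$.

For finite $q$, fiberwise multiplication by $q$ is an orientation-preserving covering $Z\to Z$ of degree $q^2$. It identifies $\langle a\rangle$ upstairs with $\langle a^q\rangle$ downstairs. By ($\rho3$),
\begin{equation}
\label{eqn:cover}
\zeta_q-\zeta_\infty=q^{-2}(\zeta_1-\zeta_\infty).
\end{equation}

Now let $Y=Y_{K_r}$, and let $T\subset Y$ be the torus obtained by capping off $F$. Glue $\Phi$ to $Y\times I$ by identifying a neighborhood of a fiber of $Z$ with a neighborhood of $T\times\{1\}$, matching the two curves called $\alpha$. The result is $Y\times I$ with a $(-1)$--framed 2--handle attached along the null-homologous curve $\alpha$, so it has signature $-1$. By (K1), its upper boundary is $Y'=Y_{K_{r+2\sigma}}$, for a sign $\sigma$ that does not depend on $r$. Removing a slightly smaller copy of $\Phi$ leaves
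$$X=(Y\times I)\cup_{T\times I}(Z\times I),\qquad\partial X=Y'\sqcup-Y\sqcup-Z.$$
By Novikov additivity, $\sign(X)=-1$.

Let $H=\Aa(K_r)/qP_r^-$. The positive push-off sends $a$ and $b$ to $2u$ and $z$, so it identifies $H_1(T;\Zh)$ with $\Aa(K_r)$. The Dehn twist therefore acts on $\Aa(K_r)$. It fixes $u$, so it acts on $H$. Let the free group $\langle t,s\rangle$ act on $H$, with $t$ acting as in~\eqref{eqn:module} and $s$ acting by this twist. The natural maps
$$\pi_1(Y)\to H\rtimes\langle t\rangle\qquad\text{and}\qquad\pi_1(Z)\to H\rtimes\langle s\rangle$$
agree on $\pi_1(T)$, so they define a homomorphism $\pi_1(X)\to H\rtimes\langle t,s\rangle$.

On $Y$, this homomorphism gives $\rho(K_r,qP_r^-)$. On $Z$, it gives $\zeta_q$, because $q$ is odd or infinite. On $Y'$, it sends the meridian to an element with nontrivial image in $\langle t,s\rangle$. It sends the generators $u$ and $z$ of $\Aa(K_{r+2\sigma})=\Zh u\oplus\Zh z$ to the classes of $u$ and $z$ in $H$. Since $2$ is invertible on $H$, the invariant of $Y'$ is $\rho(K_{r+2\sigma},qP_{r+2\sigma}^-)$. Finally, $b$ has infinite order in $H$, so Lemma~\ref{lem:gluing} gives $\sign^{(2)}(X)=0$. By ($\rho2$),
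\begin{equation}
\label{eqn:step}
\rho(K_{r+2\sigma},qP_{r+2\sigma}^-)-\rho(K_r,qP_r^-)=\zeta_q+1.
\end{equation}

When $q=1$, both terms on the left vanish, by (K3) and Theorem~\ref{thm:vanishing}. Hence $\zeta_1=-1$. By~\eqref{eqn:cover}, the right side of~\eqref{eqn:step} is then $\frac13(1-q^{-2})$ for every $q$. So $\rho(K_r,qP_r^-)$ is an affine function of $r$ with slope $\frac\sigma6(1-q^{-2})$. By (K2) it is an odd function of $r$, and the proposition follows.
\end{proof}

\subsection{The standard disks}
\label{subsec:disks}

From now on, $r\in\{\pm1,\pm3\}$. The knots $\mathbf{6_1}$ and $\mathbf{9_{46}}$ are invertible, and an inversion exchanges the two eigenvalues of $t$. It therefore carries $\Delta^-$ to a ribbon disk $\Delta^+$ with group $(\Aa(K_r)/P_r^+)\rtimes\Z$. These two disks are the \emph{band disks} for $K_r$. By Theorem~\ref{thm:vanishing},
\begin{equation}
\label{eqn:zero}
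\rho(K_r,P_r^-)=\rho(K_r,P_r^+)=\rho(K_r,\Aa(K_r))=0.
\end{equation}

Invertibility also gives $K_{-r}=\overline{K_r}$, so $K_r\#K_{-r}$ bounds the product ribbon disk. We can modify this disk by any diffeomorphism of $(S^3,K_r)$ that is the identity near the summing point; the results are the deform-spun disks~\cite{Lit,JZ}. We need two such diffeomorphisms. The first is the meridional \emph{twist}, which acts on $\Aa(K_r)$ by $t^{\pm1}$; its powers give the twist-spun disks of~\cite{MM}. The second is the \emph{half-turn} about the axis through the centers of the three bands, isotoped to be the identity near the summing point. The half-turn restricts to the hyperelliptic involution of $F$, so it acts on $\Aa(K_r)$ by $-1$, up to a power of $t$.

\begin{definition}
\label{def:standard}
Let $K$ be as in~\eqref{eqn:K}. Partition its summands into singletons and pairs $\{K_r,K_{-r}\}$. Choose a band disk for each singleton. For each pair, choose a disk obtained from the product disk by twists and half-turns. The boundary sum of these disks is a \emph{standard} disk for $K$.
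\end{definition}

Standard disks are ribbon. The Alexander kernel of a standard disk is the direct sum of the Alexander kernels of its constituents.

\begin{lemma}
\label{lem:pairs}
Let $u$ and $u'$ be the generators of $P_r^-$ and $P_{-r}^-$. For each $c\in\{\pm2^n\mid n\in\Z\}$, there is a standard disk for $K_r\#K_{-r}$ whose Alexander kernel contains $u-cu'$ but neither $u$ nor $u'$.
\end{lemma}

\begin{proof}
The Alexander modules of both summands map isomorphically to that of the product disk. So $u$ and $u'$ map to generators of the same free $\Zh$--module of rank one, and the product disk realizes some unit $c$ of $\Zh$. A twist multiplies $c$ by $2^{\pm1}$, and a half-turn changes its sign.
\end{proof}

\section{Alexander kernels}
\label{sec:alexander}

Fix $K$ as in~\eqref{eqn:K} and a slice disk $D$ for $K$. Write $\Aa(K)\otimes\Q=A^-\oplus A^+$, where $t$ acts by $\frac12$ on $A^-$ and by $2$ on $A^+$. Let $u_i$ be the generator $u$ of $P^-_{r_i}$, so that $u_1,\dots,u_k$ is a basis for $A^-$. The Blanchfield form vanishes on each of $A^\pm$ and pairs them perfectly, with values in a one-dimensional rational vector space. Different summands are orthogonal, so the dual basis $v_1,\dots,v_k$ for $A^+$ has $v_i\in P^+_{r_i}\otimes\Q$.

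We have $P(D)=U^-\oplus U^+$, where the subspaces $U^\pm\subseteq A^\pm$ are each other's annihilators. The \emph{support} of a vector in $A^\pm$ is the set of indices of its nonzero coordinates.

If $S\subseteq\Aa(K)\otimes\Q$ is a submodule containing $P(D)$, we write $B_S$ for the quotient of $\Aa(D)\otimes\Q$ by the image of $S$. The kernel of $\Aa(K)\otimes\Q\to B_S$ is exactly $S$, and the map $\pi_1(Y_K)\to B_S\rtimes\Z$ extends over $W_D$.

\subsection{Summands interact only in pairs}

\begin{lemma}
\label{lem:support}
For all $x\in U^+$ and $y\in U^-$,
$$\sum_{i\in\supp(x)\cap\supp(y)}r_i=0.$$
\end{lemma}

\begin{proof}
Let $S$ be the sum of the annihilator of $x$ in $A^-$ and the annihilator of $y$ in $A^+$. Then $S$ contains $P(D)$. We have $u_i\notin S$ exactly when $i\in\supp(x)$, and $v_i\notin S$ exactly when $i\in\supp(y)$. So the kernel $S_i$ of $\Aa(K_{r_i})\to B_S$ is zero for $i\in\supp(x)\cap\supp(y)$. For the other indices, it is one of the submodules in~\eqref{eqn:zero}. By Theorem~\ref{thm:vanishing} and Lemma~\ref{lem:additive}, we have $\sum_i\rho(K_{r_i},S_i)=0$. Now apply Proposition~\ref{prop:rho}.
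\end{proof}

\begin{proposition}
\label{prop:monomial}
The space $U^+$ has a basis of vectors with pairwise disjoint supports. Each of these supports is either a singleton or a pair $\{i,j\}$ with $r_i+r_j=0$.
\end{proposition}

\begin{proof}
Call a set $C$ a \emph{circuit} if it is minimal among the supports of nonzero vectors of $U^+$. The vectors of $U^+$ supported in a circuit form a line, and these lines span $U^+$.

Let $x\in U^+$ have a circuit $C$ as its support. Project $U^-$ to the coordinates in $C$. The annihilator of the image consists of the vectors of $U^+$ supported in $C$, so the image is the hyperplane annihilated by $x$. Hence, for any distinct $i,j\in C$, there is some $y\in U^-$ with $\supp(y)\cap C=\{i,j\}$. Lemma~\ref{lem:support} gives $r_i+r_j=0$. The $r_i$ are nonzero, so this cannot hold for all pairs from a set of three indices. Thus $|C|\leq2$.

Suppose that two distinct circuits meet. By minimality, they have the form $\{i,j\}$ and $\{j,l\}$. Eliminating the $j$th coordinate gives a vector of $U^+$ with support $\{i,l\}$. Neither $\{i\}$ nor $\{l\}$ is a circuit, so $\{i,l\}$ is one, and $r_i+r_l=0$. But $r_i=-r_j=r_l$, a contradiction.
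\end{proof}

\subsection{Each pair is twist-spun}

Suppose that $\{i,j\}$ is a circuit. Then $U^-$ contains $u_i-cu_j$ for a unique $c\in\Q\setminus\{0\}$. The Blanchfield form places no restriction on $c$, but quotients with torsion do.

\begin{proposition}
\label{prop:unit}
We have $c=\pm2^n$ for some $n\in\Z$.
\end{proposition}

\begin{proof}
Otherwise, $c$ has nonzero valuation at some odd prime $p$. After exchanging $i$ and $j$ if necessary, we can assume that $c\in p\Z_{(p)}$, where $\Z_{(p)}$ denotes the localization at $p$.

Let $x\in U^+$ have support $\{i,j\}$, and let $S$ be the sum of $U^+$ and the annihilator of $x$ in $A^-$. Use bars for images in $B_S$. Then $\bar u_i=c\bar u_j\neq0$, while $\bar u_l=0$ for $l\notin\{i,j\}$. The classes $\bar v_i$ and $\bar v_j$ are nonzero, since $\{i\}$ and $\{j\}$ are not circuits. Since $p$ is odd, $p\Z_{(p)}\bar u_j$ is a $\Z[t^{\pm1}]$--submodule of $B_S$. The quotient
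$$B=B_S/p\Z_{(p)}\bar u_j$$
has only $p$--primary torsion. So Theorem~\ref{thm:vanishing} applies to $\pi_1(Y_K)\to B\rtimes\Z$.

Let $S_l$ be the kernel of $\Aa(K_{r_l})\to B$. The modules $\Aa(K_{r_i})$ and $\Aa(K_{r_j})$ inject into $B_S$. Since $\Zh\cap p\Z_{(p)}=p\Zh$ and $c\in p\Z_{(p)}$, we find
$$S_j=pP^-_{r_j}\qquad\text{and}\qquad S_i=P^-_{r_i}.$$
For any other $l$, the image of $\Aa(K_{r_l})$ in $B_S$ lies in $\Q\bar v_l$, which meets $\Q\bar u_j$ trivially. So $S_l$ is $P^-_{r_l}$ or $\Aa(K_{r_l})$. By Lemma~\ref{lem:additive}, Equation~\eqref{eqn:zero}, and Proposition~\ref{prop:rho},
$$0=\sum_l\rho(K_{r_l},S_l)=\frac{\sigma r_j}{6}\left(1-\frac1{p^2}\right),$$
which is false.
\end{proof}

\begin{proof}[Proofs of Theorem~\ref{thm:alexander} and Corollary~\ref{coro:dichotomy}]
By Proposition~\ref{prop:monomial}, the metabolizer $P(D)$ is a direct sum of metabolizers for single summands and for mirror pairs. If $\{i\}$ is a circuit, then the corresponding piece is $\Q v_i$, which is the Alexander kernel of $\Delta^+$. If $i$ lies in no circuit, then the piece is $\Q u_i$, which is the Alexander kernel of $\Delta^-$. If $\{i,j\}$ is a circuit, then the piece is determined by $c$. It is the Alexander kernel of a standard disk by Proposition~\ref{prop:unit} and Lemma~\ref{lem:pairs}. This proves the theorem.

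If no two of the $r_i$ sum to zero, then the standard disks are the $2^k$ disks $\Delta_\eps$, and their Alexander kernels are distinct. Otherwise, Lemma~\ref{lem:pairs} supplies infinitely many Alexander kernels.
\end{proof}

\section{Nilpotent kernels}
\label{sec:nilpotent}

Theorem~\ref{thm:nilpotent} is a case of a more general criterion. Let $J_1,\dots,J_k$ be slice knots whose Alexander polynomials have degree two, and let $J$ be their connected sum. The roots of each polynomial are distinct rational numbers. So $\Aa(J_i)$ has exactly four submodules with $\Z$--torsion-free quotient: zero, the whole module, and two submodules $P_i^\pm$ of rank one. For $\eps\in\{\pm\}^k$, set
$$B_\eps=\big(\Aa(J_1)/P_1^{\eps_1}\big)\ast\cdots\ast\big(\Aa(J_k)/P_k^{\eps_k}\big).$$
This is a free product of $k$ nontrivial subgroups of $\Q$. Since $\pi(J)$ is the amalgam of the $\pi(J_i)$ along a common meridian, there is a natural surjection $\psi_\eps\colon\pi(J)\to B_\eps\rtimes\Z$.

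\begin{theorem}
\label{thm:criterion}
Suppose that $\sum_i\rho(J_i,S_i)\neq0$ whenever the $S_i\subseteq\Aa(J_i)$ are submodules with $\Z$--torsion-free quotient and at least one of them is zero. Then, for every slice disk $D$ for $J$, there is a unique $\eps$ such that $N(D)=\ker(\psi_\eps)$.
\end{theorem}

Fix $D$, and write $G=\pi(D)$. The two containments are proved in the next two subsections.

\subsection{Climbing the lower central series}

\begin{proposition}
\label{prop:climb}
There is some $\eps$ such that $\ker(\psi_\eps)\subseteq N(D)$.
\end{proposition}

\begin{proof}
For $n\geq0$, let $\Gamma_n=G/\gamma_{n+1}(G')$. This group has a finite normal series with torsion-free abelian quotients. Let $C_{i,n}$ be the image of $\pi(J_i)'$ in $\Gamma_n$, which is torsion-free. We claim that each $C_{i,n}$ is abelian of rank at most one.

For $n=0$, the group $C_{i,n}$ is trivial. Suppose that the claim holds for $n-1$. The kernel of the surjection $C_{i,n}\to C_{i,n-1}$ lies in $\gamma_n(G')/\gamma_{n+1}(G')$, so it is central in $C_{i,n}$. The group $C_{i,n-1}$ is locally cyclic, and a central extension of a locally cyclic group is abelian. Hence $C_{i,n}=\Aa(J_i)/S_i$ for a submodule $S_i$ with $\Z$--torsion-free quotient. By Theorem~\ref{thm:vanishing} and Lemma~\ref{lem:additive}, we have $\sum_i\rho(J_i,S_i)=0$. By hypothesis, no $S_i$ is zero, which proves the claim.

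The groups $C_{i,1}$ span the image of $\Aa(J)\otimes\Q$ in $\Aa(D)\otimes\Q$, and this image has dimension $k$. So each $C_{i,1}$ has rank exactly one, and $C_{i,1}=\Aa(J_i)/P_i^{\eps_i}$ for some sign $\eps_i$. For $n\geq1$, the map $C_{i,n}\to C_{i,1}$ is a surjection between torsion-free abelian groups of rank one, so it is an isomorphism. It follows that $\pi(J)\to\Gamma_n$ factors through $\psi_\eps$ for every $n$.
\end{proof}

\subsection{There are no further relations}

The group $G'$ could have relations that are not visible on the boundary, so the reverse containment needs an argument. Let $\eps$ be as in Proposition~\ref{prop:climb}, and write $B=B_\eps$. Let $\widetilde W$ and $\widetilde Y$ be the infinite cyclic covers of $W_D$ and $Y_J$. Then $\pi_1(\widetilde W)=G'$, and $\psi_\eps$ induces a surjection $\pi_1(\widetilde Y)\to B$.

Call a finite-dimensional rational representation of a group \emph{unipotent} if it is an iterated extension of trivial representations. Its image is torsion-free and nilpotent. By Proposition~\ref{prop:climb}, the pullback to $\pi_1(\widetilde Y)$ of a unipotent representation of $G'$ factors through $B$. We call the resulting representation of $B$ its \emph{restriction}.

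\begin{proposition}
\label{prop:extend}
Every unipotent representation of $B$ is isomorphic to the restriction of a unipotent representation of $G'$.
\end{proposition}

\begin{proof}
Let $V$ be a unipotent representation of $G'$ of dimension $d$, and let $V^*$ be its dual. Let $Q_V$ be the image of $H^1(\widetilde W;V)\to H^1(\widetilde Y;V)$. Since $\pi_1(\widetilde Y)\to B$ is onto, we may regard $H^1(B;V)$ as a subspace of $H^1(\widetilde Y;V)$. A cocycle $G'\to V$ defines a unipotent representation on $V\oplus\Q$, whose pullback factors through $B$. Hence $Q_V\subseteq H^1(B;V)$. We will show that equality holds.

The spaces $\widetilde W$ and $\widetilde Y$ have finite-dimensional rational homology. By Milnor's duality theorem~\cite{Mil}, there is a class in $H_3(\widetilde W,\widetilde Y;\Q)$ such that cap product with it and with its boundary gives isomorphisms
$$H^j(\widetilde W;V)\cong H_{3-j}(\widetilde W,\widetilde Y;V)\qquad\text{and}\qquad H^j(\widetilde Y;V)\cong H_{2-j}(\widetilde Y;V)$$
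when $V=\Q$. By the five lemma, the same holds for every unipotent $V$. Under these isomorphisms, $Q_V$ corresponds to the kernel of $H_1(\widetilde Y;V)\to H_1(\widetilde W;V)$. That kernel is the annihilator of $Q_{V^*}$. Therefore
\begin{equation}
\label{eqn:half}
\dim Q_V+\dim Q_{V^*}=\dim H^1(\widetilde Y;V).
\end{equation}

The rational Betti numbers of $\widetilde Y$ are $1,2k,1$, and those of $B$ are $1,k$. Passing to coefficients in $V$ multiplies each Euler characteristic by $d$, and it preserves the vanishing of the higher cohomology groups. Write $h(V)=\dim H^0(B;V)=\dim H^0(\widetilde Y;V)$. By duality, $\dim H^2(\widetilde Y;V)=h(V^*)$. Hence
$$\dim H^1(\widetilde Y;V)=(2k-2)d+h(V)+h(V^*)\qquad\text{and}\qquad\dim H^1(B;V)=(k-1)d+h(V).$$
Together with~\eqref{eqn:half}, this gives
$$\dim Q_V+\dim Q_{V^*}=\dim H^1(B;V)+\dim H^1(B;V^*).$$
It follows that $Q_V=H^1(B;V)$.

We now induct on dimension. A nonzero unipotent representation of $B$ is an extension of the trivial representation $\Q$ by a unipotent subrepresentation $V$. By induction, we can assume that $V$ is restricted from $G'$. The extension is classified by an element of $H^1(B;V)=Q_V$. A lift of this element to $H^1(\widetilde W;V)=H^1(G';V)$ defines the required representation of $G'$.
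\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
We first note that unipotent representations separate the elements of $B$. Regard each free factor of $B$ as a subgroup of $\Q$. Following Magnus, send an element $\beta$ of the $i$th factor to $\exp(\beta X_i)$ in the ring of power series in noncommuting variables $X_1,\dots,X_k$. In the image of a reduced word $\beta_1\cdots\beta_n$, with $\beta_j$ in the factor $i_j$, the coefficient of $X_{i_1}\cdots X_{i_n}$ is the product of the rational numbers $\beta_j$. This is nonzero. So the word acts nontrivially on the quotient of the ring by the terms of degree greater than $n$, and this representation is unipotent.

If $g\in N(D)$, then $\iota_D(g)$ acts trivially in every unipotent representation of $G'$. By Proposition~\ref{prop:extend}, the element $\psi_\eps(g)\in B$ acts trivially in every unipotent representation of $B$, so it is trivial. Together with Proposition~\ref{prop:climb}, this gives $N(D)=\ker(\psi_\eps)$. Finally, $\ker(\psi_\eps)$ determines the submodules $P_i^{\eps_i}$, so $\eps$ is unique.
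\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nilpotent}]
Take $J_i=K_{r_i}$. By Proposition~\ref{prop:rho} and Equation~\eqref{eqn:zero}, the sum in Theorem~\ref{thm:criterion} is $\frac\sigma6\sum r_i$, taken over the indices with $S_i=0$. So the hypothesis of that theorem holds. The group of $\Delta_\eps$ is the amalgam of the groups of its band disks along a common meridian, so $\iota_{\Delta_\eps}=\psi_\eps$. The theorem follows. Applying it to $D=\Delta_\eps$, whose nilpotent kernel contains $\ker(\psi_\eps)$, shows that every $\eps$ occurs.
\end{proof}

\subsection{Homotopy-ribbon disks}

\begin{proof}[Proof of Corollary~\ref{coro:ribbon}]
Write $W=W_D$, $W_\eps=W_{\Delta_\eps}$, $Y=Y_K$, and $\Gamma=\pi(\Delta_\eps)$. The map $\iota_D$ is onto, and $\ker(\iota_D)\subseteq\ker(\iota_{\Delta_\eps})$ by Theorem~\ref{thm:nilpotent}. So there is a surjection $\theta\colon\pi(D)\to\Gamma$ with $\theta\circ\iota_D=\iota_{\Delta_\eps}$.

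The exterior of a band disk is homotopy equivalent to the complex of a one-relator presentation of the torsion-free group $BS(1,2)$, so it is aspherical by Lyndon's theorem. The space $W_\eps$ is obtained by gluing such exteriors along $\pi_1$--injective solid tori, so it too is aspherical. Hence $\theta$ is induced by a map $f\colon W\to W_\eps$ that is the identity on $Y$. In particular, $f$ has degree one.

Let $L_j(W)$ and $L_j(W,Y)$ denote the kernels of the maps induced by $f$ on absolute and relative homology with $\Z\Gamma$ coefficients. These maps are split surjections, and their kernels satisfy Poincar\'e--Lefschetz duality~\cite[Lemma~2.2]{Wall}. Since $f$ is the identity on $Y$, we have $L_j(W)\cong L_j(W,Y)$. Since $\pi_1(Y)\to\pi_1(W)$ is onto, $H_1(W,Y;\Z\Gamma)=0$. Therefore
$$\ker(\theta)^{\mathrm{ab}}=H_1(W;\Z\Gamma)=L_1(W)=0,$$
so $\ker(\theta)$ is perfect.

By duality, $L_j(W)=0$ for all $j\neq2$. The remaining module $L_2(W)$ is finitely generated and stably free~\cite[Lemma~2.3]{Wall}. It has rank zero, because $W$ and $W_\eps$ have the same Euler characteristic. By Kaplansky's theorem that matrix rings over $\Z\Gamma$ are directly finite, $L_2(W)=0$. So $f$ is a $\Z\Gamma$--homology equivalence.

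If $\pi(D)$ is residually solvable, then it has no nontrivial perfect subgroup. In this case, $\theta$ is an isomorphism, and $f$ is a homotopy equivalence by Whitehead's theorem.
\end{proof}

\end{document}
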